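\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\f}{\mathbb{F}_{q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Binary expansions and ECAG codes]
{Binary expansions and the minimum distance of elliptic curve codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $[n,k]$ elliptic curve code over $\f$ has minimum distance $n-k$ or
$n-k+1$, and deciding between the two is hard in general. Li, Wan and
Zhang used character sums and a sieve to show that the answer is $n-k$
when $n\geq(\frac23+\epsilon)q$ and both $k$ and $n-k$ exceed
$C_\epsilon\ln q$. We prove their theorem, with $\frac12$ in place of
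$\frac23$, by a direct construction. Its combinatorial part uses only
the pigeonhole principle and the binary expansion of integers. One more
use of the pigeonhole principle covers all $2\leq k\leq n-2$ when
$q\geq64$ and $n\geq q/2+4\sqrt q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\f$ be the field of $q$ elements. An $[n,k]$ \emph{code} is a
subspace of $\f^n$ of dimension $k$. Its \emph{minimum distance} $d$ is
the least number of nonzero coordinates in a nonzero codeword. Every such
code satisfies the Singleton bound $d\leq n-k+1$, and those attaining it
are called \emph{maximum distance separable} (MDS).

Vardy \cite{Var} proved that finding $d$ is \textbf{NP}-hard. For an
algebraic geometry code on an elliptic curve $E/\f$ (an \emph{ECAG code},
see Section~\ref{sec4}), the only candidates are $n-k$ and $n-k+1$. Even
so, Cheng \cite{Che} showed that the problem stays \textbf{NP}-hard under
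randomized reductions.

The difficulty is that of a subset sum problem. For an $n$-subset $D$ of
a finite abelian group $G$ and for $b\in G$, put
\[
 N(k,b,D)=\#\Bigl\{T\subseteq D\ \Big|\ |T|=k,\ \sum_{x\in T}x=b\Bigr\}.
\]
An ECAG code with evaluation set $D\subseteq G=E(\f)$ has $d=n-k$ exactly
when $N(k,b,D)>0$, where $b$ is determined by the divisor defining the
code \cite{Che,ZFW}. Everything in this paper about codes comes from the
following statement.

\begin{thm}\label{thm:key}
Let $G=\Z/n_1\times\cdots\times\Z/n_r$ and
$m=\sum_{i=1}^r\lceil\log_2n_i\rceil$. Let $D\subseteq G$ have
$n\geq|G|/2+2m$ elements. Then $N(k,b,D)>0$ for all $b\in G$ and all
$m\leq k\leq n-m$.
\end{thm}

With the Hasse bound, it yields the main theorem of Li, Wan and Zhang in
the following form.

\begin{thm}\label{thm:main}
Let $\epsilon>0$ and $C_\epsilon=48\max\{4,\epsilon^{-2}\}$. If
$n\geq(\frac12+\epsilon)q$ and $C_\epsilon\ln q<k<n-C_\epsilon\ln q$,
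then every $[n,k]$ ECAG code over $\f$ has minimum distance $n-k$. In
particular, no such code is MDS.
\end{thm}

The original statement \cite[Theorems 1.2 and 1.5]{LWZ} assumes
$n\geq(\frac23+\epsilon)q$ and $q>4/\epsilon^2$, and leaves $C_\epsilon$
unspecified. The passage from $\frac23$ to $\frac12$ is conjectured there.
A few more lines remove the logarithms.

\begin{thm}\label{thm:all}
If $q\geq64$, $n\geq q/2+4\sqrt q$ and $2\leq k\leq n-2$, then every
$[n,k]$ ECAG code over $\f$ has minimum distance $n-k$.
\end{thm}

Since $q/2+4\sqrt q\leq q$ for $q\geq64$, this contains
\cite[Theorem 1.3]{LWZ}, which is the case $q>64$, $n\geq q+2$,
$3<k<q-1$. It also shows, for $q\geq64$, that an MDS ECAG code with
$1<k<q$ has length at most $q+1$. This is the MDS conjecture for these
codes \cite[Theorem 1.4]{LWZ}, a result going back to Katsman and
Tsfasman \cite{KT}; see also Munuera \cite{Mun} and Walker \cite{Wal}.

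Our contribution is the proof, since sharper thresholds are known. Han and
Ren proved the conjecture of \cite{LWZ}, first for a range of dimensions
\cite{HR1} and then in full \cite{HR2}, bounding the length of an MDS
ECAG code by $|G|/2+O(1)$. For groups of even order, the subset sum
problem had already been settled by Roth and Lempel \cite{RL}. Chen and
Huang \cite{CH} obtained the bound $|G|/2$ for $3\leq k\leq n-3$ and
$q\geq47089$, using addition theorems of Lev, of Dias da Silva and
Hamidoune, and of DeVos, Goddyn and Mohar. Han and Ren \cite{HR3}
extended it to $q>655$ and improved it for odd $|G|$, using Kneser's
theorem and several results on restricted sums. Chen, Hu and Ma
\cite{CHM} and Duan and Han \cite{DH} carried the character sum method to
higher genus. (For \cite{HR1,HR2,RL,CHM} we rely on the accounts in
\cite{CH,HR3,DH}, and have not examined the proofs.)

The shortest route to Theorem~\ref{thm:main} that we know in this
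literature is analytic. One expands $N(k,b,D)$ in characters, bounds the
character sums over $D$ by $|G|-n$, and applies the coefficient estimate
of \cite[Section 3]{DH}. That estimate combines Cauchy's inequality on a
circle, the inequality of arithmetic and geometric means, and a bound for
the largest binomial probability. A familiar combinatorial alternative is
to lengthen a short representation by pairs with a common \emph{sum}.
This calls for about $k/2$ such pairs, a reduction to $k\leq n/2$, a
distinction by the parity of $k$, and control of the $2$-torsion.

We use instead $m$ pairs with prescribed \emph{differences}, one for each
binary digit. Our proof of Theorem~\ref{thm:main} needs none of the tools
or steps just listed. It has no cases, and it exhibits the required
subset. The ideas behind it are old. Choosing one element from each of
several disjoint pairs is the device in the usual proof of the
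Erd\H{o}s--Ginzburg--Ziv theorem \cite{EGZ}, and a related selection, in a
quotient of prime order, appears in \cite[Section 2]{HR3}. Sequences of
logarithmic length whose subset sums cover a group were studied by
Erd\H{o}s and R\'enyi \cite{ER}. Reserving a small structure to correct a
final error is the absorption method, used in groups by M\"uyesser and
Pokrovskiy \cite{MP}, among others. We have not seen these ideas combined
in this way for the present problem.

Li, Wan and Zhang deduce their results from an estimate for $N(k,b,D)$
\cite[Theorem 1.1]{LWZ}, which we do not use. That estimate is false as
printed. Appendix~\ref{app} gives a counterexample and a short proof of a
corrected version.

The plan is as follows. Section~\ref{sec2} proves Theorem~\ref{thm:key}.
Section~\ref{sec3} specializes it to the group $E(\f)$.
Section~\ref{sec4} turns subsets into codewords and concludes.

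\section{A binary exchange argument}\label{sec2}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $e_i$ be the standard generator of the factor $\Z/n_i$. List the
elements $2^je_i$ with $1\leq i\leq r$, $j\geq0$ and $2^j<n_i$ as
$g_1,\dots,g_m$. They are nonzero. Writing each coordinate in base two
shows that every element of $G$ equals $\sum_{i\in I}g_i$ for some
$I\subseteq\{1,\dots,m\}$.

Choose disjoint pairs
\[
 \{x_1,\,x_1+g_1\},\ \dots,\ \{x_m,\,x_m+g_m\}
\]
in $D$, one after another. This is possible: at step $i$ the set $A$ of
unused elements of $D$ has size $n-2(i-1)>|G|/2$, so $A$ meets $A-g_i$,
and any common element serves as $x_i$.

Since $0\leq k-m\leq n-2m$, we can complete $x_1,\dots,x_m$ to a
$k$-subset $T\subseteq D$ using elements outside these pairs. Write
\[
 b-\sum_{x\in T}x=\sum_{i\in I}g_i .
\]
Replacing $x_i$ by $x_i+g_i$ for each $i\in I$ turns $T$ into a
$k$-subset of $D$ with sum $b$.
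\end{proof}

\begin{rem}
The density $\frac12$ cannot be lowered in general. If $D$ is a subgroup
of index two, then $N(k,b,D)=0$ for every $b\notin D$.
\end{rem}

\section{Subset Sums in the Group of Rational Points}\label{sec3}

From now on $G=E(\f)$ for an elliptic curve $E/\f$, and $D\subseteq G$
has $n$ elements. We recall two standard facts.

\begin{lem}[{\cite[Theorem V.1.1 and Corollary III.6.4]{Sil}}]
\label{lem:hasse}
We have $|G|\leq q+1+2\sqrt q$, and $G\cong\Z/n_1\times\Z/n_2$ for some
integers $n_1,n_2\geq1$.
\end{lem}

Put $m=\lceil\log_2n_1\rceil+\lceil\log_2n_2\rceil$. If $q\geq64$, then
$|G|\leq2q$ and $6\leq\log_2q\leq\frac34\sqrt q$, so
$m<\log_2|G|+2\leq\frac32\log_2q\leq\frac98\sqrt q$. Hence
\begin{equation}\label{eq:size}
 m<3\ln q\quad\text{and}\quad
 \frac{|G|}2+2m<\frac q2+4\sqrt q\qquad(q\geq64).
\end{equation}

\begin{cor}\label{cor:main}
If $q,n,k$ satisfy the hypotheses of Theorem~\ref{thm:main}, then
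$N(k,b,D)>0$ for all $b\in G$.
\end{cor}

\begin{proof}
The existence of $k$ forces $C_\epsilon<2C_\epsilon\ln q<n\leq|G|<3q$.
Thus $q>64$ and $q>16/\epsilon^2$, and the latter gives
$n\geq q/2+\epsilon q>q/2+4\sqrt q$. By \eqref{eq:size} we have
$n>|G|/2+2m$ and $m<k<n-m$, so Theorem~\ref{thm:key} applies.
\end{proof}

The next corollary is needed only for Theorem~\ref{thm:all}.

\begin{cor}\label{cor:all}
If $q\geq64$, $n\geq q/2+4\sqrt q$ and $2\leq k\leq n-2$, then
$N(k,b,D)>0$ for all $b\in G$.
\end{cor}

\begin{proof}
By \eqref{eq:size} we have $n>|G|/2+2m$, so Theorem~\ref{thm:key} covers
$m\leq k\leq n-m$. Taking complements in $D$ shows that the assertions
for $k$ and $n-k$ are equivalent. It remains to treat $2\leq k<m$.

Fix any $k-2$ elements of $D$, with sum $s$, and let $A$ consist of the
others. Then $|A|=n-k+2>|G|/2+2$, so $A\cap(b-s-A)$ has more than four
elements. In a product of two cyclic groups, $2x=b-s$ has at most four
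solutions. Hence there is an $x$ for which $x$ and $b-s-x$ are distinct
elements of $A$. With the $k-2$ fixed elements, they form a $k$-subset of
sum $b$.
\end{proof}

\section{From Subset Sums to the Minimum Distance}\label{sec4}

We use the following notation.
\begin{itemize}
\item $O$ is the zero of $G=E(\f)$, and $D=\{P_1,\dots,P_n\}\subseteq G$.
\item $(P)$ is the divisor of degree one attached to a point $P\in G$.
\item $V$ is an $\f$-rational divisor of degree $k$, with $0<k<n$, whose
support avoids $D$.
\item $\mathscr L(V)=\{f\in\f(E)^*\mid\mathrm{div}(f)+V\geq0\}\cup\{0\}$.
\end{itemize}
The ECAG code defined by these data is
\[
 C_{\mathscr L}(D,V)=\{(f(P_1),\dots,f(P_n))\mid f\in\mathscr L(V)\}.
\]
A nonzero $f\in\mathscr L(V)$ has at most $k$ zeros in $D$, because
$\mathrm{div}(f)+V$ is effective of degree $k$. The Riemann--Roch theorem
gives $\dim\mathscr L(V)=k$. So this is an $[n,k]$ code with $d\geq n-k$.

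The map $P\mapsto(P)-(O)$ induces an isomorphism from $G$ onto the group
of $\f$-rational divisors of degree zero modulo divisors of functions in
$\f(E)^*$ \cite[Section 6.1]{Sti}. Let $b\in G$ correspond to the class
of $V-k(O)$. We need one direction of the criterion quoted in the
introduction, and include its usual proof.

\begin{prop}[\cite{Che,ZFW}]\label{prop:code}
If $N(k,b,D)>0$, then $C_{\mathscr L}(D,V)$ has minimum distance $n-k$.
\end{prop}

\begin{proof}
Let $T\subseteq D$ be a $k$-subset with sum $b$. Then
$\sum_{P\in T}(P)-k(O)$ and $V-k(O)$ lie in the same class, so
$\sum_{P\in T}(P)-V=\mathrm{div}(f)$ for some $f\in\f(E)^*$. This $f$
belongs to $\mathscr L(V)$, and its zeros in $D$ are exactly the points
of $T$. Its codeword has $n-k$ nonzero coordinates.
\end{proof}

Theorem~\ref{thm:main} now follows from Corollary~\ref{cor:main}, and
Theorem~\ref{thm:all} from Corollary~\ref{cor:all}.

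\appendix
\section{The counting estimate of Li, Wan and Zhang}\label{app}

Nothing above depends on this appendix. For a character $\chi$ of $G$,
put $s_\chi=\sum_{a\in D}\chi(a)$, and let $\Phi$ be the maximum of
$|s_\chi|$ over the nontrivial characters. Let $\phi(d)$ be the number of
characters of order $d$, and $S$ the set of characters of order greater
than $k$. Write
\[
 \Delta(b)=|G|\,N(k,b,D)-\binom nk .
\]
The assertion of \cite[Theorem 1.1]{LWZ} is that
\begin{equation}\label{eq:lwz}
 |\Delta(b)|\leq|S|\binom{\Phi+k-1}{k}+\binom{\frac{n+\Phi}2}{k}
 +\sum_{\substack{2<d\leq k\\ d\mid\exp(G)}}
 \phi(d)\binom{\frac{n+\Phi}d+k-1}{k}.
\end{equation}

To see that this fails, let $G\cong\Z/2p$ with $p$ an odd prime, and take
$D=G\setminus\{0\}$ and $k=p-1$. Then $\Phi=1$, $|S|=2p-2$, and the last
sum is empty, so the right side of \eqref{eq:lwz} is $3p-2$. Write
$[t^k]$ for the coefficient of $t^k$. As $D$ has $p-1$ even and $p$ odd
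elements,
\[
 \sum_{b\in G}(-1)^b\Delta(b)
 =2p\,[t^{p-1}](1+t)^{p-1}(1-t)^p
 =\pm2p\binom{p-1}{(p-1)/2}.
\]
So $|\Delta(b)|\geq\binom{p-1}{(p-1)/2}$ for some $b$. For $p=7$,
inequality \eqref{eq:lwz} would give $20\leq19$, and the gap grows
exponentially with $p$. The case $p=7$ occurs for the curve
$y^2=x^3+x+1$ over $\mathbb F_{11}$, which has $14$ rational points.

A valid estimate results from keeping the exact cycle index expression of
\cite[Lemma 2.3]{LWZ} for every character. It too can be proved without
the sieve, by a standard generating function argument; compare Kosters
\cite{Kos} for $D=G$.

\begin{prop}
For every $b\in G$ and $1\leq k\leq n$,
\[
 |\Delta(b)|\leq|S|\binom{\Phi+k-1}{k}
 +\sum_{\substack{2\leq d\leq k\\ d\mid\exp(G)}}
 \phi(d)\,[t^k](1-t)^{-\Phi}(1-t^d)^{-(n-\Phi)/d}.
\]
\end{prop}

\begin{proof}
By orthogonality, $\Delta(b)$ is the sum of
$\overline{\chi(b)}\,[t^k]F_\chi(t)$ over the nontrivial characters, where
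\[
 F_\chi(t)=\prod_{a\in D}(1+\chi(a)t)
 =\exp\Bigl(\sum_{j\geq1}(-1)^{j-1}s_{\chi^j}\frac{t^j}{j}\Bigr).
\]
If $\chi$ has order $d$, then $s_{\chi^j}=n$ for $d\mid j$, and
$|s_{\chi^j}|\leq\Phi$ otherwise. The exponential series has positive
coefficients, so
\[
 |[t^k]F_\chi(t)|\leq
 [t^k]\exp\Bigl(\Phi\sum_{j\geq1}\frac{t^j}j
 +(n-\Phi)\sum_{j\geq1}\frac{t^{dj}}{dj}\Bigr).
\]
The series on the right is $(1-t)^{-\Phi}(1-t^d)^{-(n-\Phi)/d}$. For
$d>k$, its coefficient of $t^k$ is $\binom{\Phi+k-1}{k}$. Summing over
$\chi$ gives the claim.
\end{proof}

\end{document}
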